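# A Sum Rule for Structure Growth and Sharp Tests of Horndeski Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract:** Horndeski gravity is commonly tested with the sign rule $(\mu-1)(\Sigma-1)\ge0$ for the growth and lensing functions. This rule describes typical models and has known exceptions. We derive conditions that hold for arbitrary time dependence of the theory, in the small-scale quasi-static limit. Every stable model with gravitational waves no slower than light, and with a sufficiently fast approach to general relativity in the past, obeys a family of integral inequalities involving only $\mu$ and the expansion history. On a $\Lambda$CDM or phantom background, weak gravity must therefore be preceded by enhanced gravity. For $\Lambda$CDM, on a finite interval and at small amplitude, the inequalities are also sufficient. We then classify the early-time slopes $(\mu_1,\Sigma_1)$ of $\mu-1$ and $\Sigma-1$ with respect to $\Omega_{\rm DE}$ in luminal models. For $\Lambda$CDM they fill exactly the wedge $(8-12\sqrt3)\mu_1\le23\Sigma_1\le(8+12\sqrt3)\mu_1$. For $w<-5/6$ with $w\neq-1$, they fill a half-plane with boundary $\mu_1=-(1+w)/(6w^2+3w-1)$.

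**Keywords:** modified gravity; large-scale structure; Horndeski theory; stability

## 1. Introduction

Galaxy clustering and lensing test general relativity (GR) through two functions, $\mu$ and $\Sigma$, which rescale the Poisson equations for the Newtonian and Weyl potentials. The review by Hou et al. [1] compiles their measurements. Its Table 1 relates them to the main modified gravity (MG) models, and characterises the Horndeski class by $(\mu-1)(\Sigma-1)>0$.

This rule was conjectured by Pogosian and Silvestri [2]. It is supported by numerical ensembles [3,4] and by studies of particular parametrizations [5], but stable exceptions exist [3,6].

Weak gravity, $\mu<1$, has been studied in a similar way. The authors of [7] found, within one parametrization, that $\Lambda$CDM maximises the early-time growth index. The authors of [8,9] found numerically that suppressed growth follows a period of "super-growth". On the other hand, stable models with $\mu<1$ at all times have been constructed [10,11]. To our knowledge, no parametrization-independent criterion separates these behaviours.

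In this paper, we obtain such a criterion and replace the sign rule by sharp conditions. The idea of integrating the gradient stability condition over time comes from the no-go theorems for non-singular cosmologies [12]. Here we combine it with the expression for $\mu$ so that all the free functions of the theory drop out.

Section 2 introduces the models. Section 3 derives the sum rule and its converse. Section 4 classifies the allowed onsets in the $\mu$–$\Sigma$ plane. Section 5 applies the results to current constraints, and Section 6 discusses their limitations.

## 2. An Overview of the Horndeski Models

### 2.1. The $\alpha$-Basis and the Phenomenological Functions

We consider a flat, expanding Universe with minimally coupled matter of total density $\rho$ and pressure $p$, which may include radiation. Primes denote derivatives with respect to $N=\ln a$. All background functions are smooth. We define

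$$
\epsilon=-\frac{H'}{H},\qquad \omega=\frac{\rho+p}{2M_{\rm Pl}^2H^2}>0,\qquad s=\epsilon-\omega=\tfrac32(1+w)\,\Omega_{\rm DE}.
$$

The dark energy (DE) fraction $\Omega_{\rm DE}$ and equation of state $w$ are those inferred from $H(a)$ using the GR Friedmann equations.

Linear perturbations are described by the effective Planck mass $M_*^2$, its running $\alpha_M=(\ln M_*^2)'$, and the functions $\alpha_B,\alpha_K,\alpha_T$ [13]. Let

$$
u=M_{\rm Pl}^2/M_*^2,\qquad \mathcal D=\alpha_K+\tfrac32\alpha_B^2,\qquad \xi=\tfrac12\alpha_B(1+\alpha_T)+\alpha_M-\alpha_T .
$$

We use the following standard results [2,5,13]. The scalar sound speed is given by

$$
\mathcal Dc_s^2=(2-\alpha_B)(\epsilon+\xi)+\alpha_B'-2\omega u. \tag{1}
$$

In the quasi-static limit, well inside the sound horizon and the Compton wavelength,

$$
\mu=u\left(1+\alpha_T+\frac{2\xi^2}{\mathcal Dc_s^2}\right),\qquad
Q\equiv2\Sigma-\mu=u\left(1+\frac{\alpha_B\,\xi}{\mathcal Dc_s^2}\right), \tag{2}
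$$

where the second expression assumes $\alpha_T=0$. Throughout, $\mu$ and $\Sigma$ mean these limits.

A model is *stable* if $M_*^2$, $1+\alpha_T$, $\mathcal D$ and $c_s^2$ are positive. It is *luminal* if $\alpha_T=0$. If the right-hand side of Equation (1) is positive, we can choose $\alpha_K$ so that $\mathcal D>0$ and $c_s=1$. A covariant Lagrangian can be reconstructed from the $\alpha$ functions [14].

### 2.2. Stability in Convenient Variables

We introduce

$$
x=u-1,\quad v=\tfrac12u\alpha_B,\quad b=v-x',\quad m=\mu-1,\quad F=m-x,
$$

and

$$
E=v'-x'+(1-\epsilon)v-\epsilon x-U,\qquad U=\frac{v^2}{u}+\omega x^2-s(1+2x). \tag{3}
$$

Completing the square bounds $U$ by a background quantity:

$$
U=\frac{v^2}{u}+\omega\Big(x-\frac s\omega\Big)^2+U_0\ \ge\ U_0\equiv-\frac{\epsilon s}{\omega}. \tag{4}
$$

**Lemma 1.** *In a stable model with $\alpha_T\ge0$, we have $E>0$, $F\ge0$, and $Ft^2-2bt+E\ge0$ for every real $t$.*

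*Proof.* Let $\theta=u-v$. Substituting $\alpha_B=2v/u$ and $\alpha_M=-x'/u$ in Equations (1) and (2) gives

$$
\tilde b\equiv u\xi=b-\alpha_T\theta,\qquad
\tilde E\equiv\tfrac12u\mathcal Dc_s^2=E-\alpha_T\frac{\theta^2}{u},\qquad
F=\alpha_Tu+\frac{\tilde b^2}{\tilde E}.
$$

Stability gives $\tilde E>0$, so $E>0$ and $F\ge0$. Moreover,

$$
Ft^2-2bt+E=\frac{\alpha_T}{u}(ut-\theta)^2+\frac{(\tilde bt-\tilde E)^2}{\tilde E}\ge0.\qquad\square
$$

For luminal models, scalar stability reduces to $E>0$. Defining $Y=2(\mu-\Sigma)=\mu-Q$, we have

$$
F=\frac{b^2}{E},\qquad Q-u=\frac{vb}{E},\qquad Y=-\frac{bx'}{E}. \tag{5}
$$

## 3. A Sum Rule for Structure Growth

### 3.1. Derivation

We say that a model *starts from GR at $N_i$* in either of two cases:

1. $N_i$ is finite, and $x=v=0$ there.
2. $N_i=-\infty$, the past is dominated by matter or radiation, and $(H/a)(|x|+|v|+|m|+|s|)$ tends to zero and is integrable in $N$ at $-\infty$.

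In a matter-dominated past, the second case includes all deviations of order $a^n$ with $n>5/2$. In Section 4.1 we derive it from conditions on $\mu$ and $\Sigma$.

We define a new time variable and its integration operator:

$$
h=\frac Ha,\qquad T=\int_{N_i}^N\frac{dN}{h},\qquad (Ig)(T)=\int_0^Tg\,dT .
$$

Fix a final time $T_0$. A test function is *admissible* if $P=\zeta^{4/3}$, where $\zeta\not\equiv0$ is non-negative, convex and Lipschitz on $[0,T_0]$, with $\zeta(T_0)=0$. Then $P_T\le0$ and $P(T_0)=P_T(T_0)=0$. The second derivative $d\nu=dP_T$ is a finite positive measure. Where $P>0$, convexity of $\zeta$ is equivalent to

$$
d\nu\ \ge\ \frac{P_T^2}{4P}\,dT. \tag{6}
$$

**Theorem 1 (sum rule).** *Let a stable model with $\alpha_T\ge0$ start from GR. For every $T_0$ and every admissible $P$,*

$$
\int_0^{T_0}(\mu-1)\Big[d\nu+(h^2P-hP_T)\,dT\Big]\ \ge\ -\int_0^{T_0}Ph^2\,\frac{\epsilon s}{\omega}\,dT. \tag{7}
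$$

*The inequality is strict if $s\equiv0$.*

*Proof.* Set

$$
Z=h(v+x),\qquad j=h(F-b),\qquad r=h^2(F-2b+E).
$$

Using $h'=-(1+\epsilon)h$, $\partial_T=h\,\partial_N$ and Equation (3), we find

$$
Z_T=r+h^2U-h^2m,\qquad x_T=Z-hm+j. \tag{8}
$$

Replacing $t$ by $1-t/h$ in Lemma 1 gives

$$
Ft^2-2jt+r\ge0\quad\text{for all real }t. \tag{9}
$$

In particular, $r\ge0$ and $j^2\le Fr$.

Both $Z$ and $x$ vanish at $T=0$. When $N_i=-\infty$, the functions $h^2m$, $hm$ and $h^2U_0$ are integrable in $T$ by assumption. The first relation in (8) then shows that the non-negative functions $r$ and $h^2(U-U_0)$ are integrable. So is $j$, because $F$ is bounded.

Integrating (8) and using $x=m-F$, we obtain the exact identity

$$
K\equiv m+I(hm)+I^2(h^2m)=F+Ij+I^2(r+h^2U). \tag{10}
$$

For integrable $g$, we have $\int Ig\,d\nu=-\int P_Tg\,dT$ and $\int I^2g\,d\nu=\int Pg\,dT$. Hence the left-hand side of (7) equals $\int K\,d\nu$. Equations (6) and (10) give

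$$
\int K\,d\nu\ \ge\ \int_{P>0}P\left[F\Big(\frac{P_T}{2P}\Big)^2-2j\frac{P_T}{2P}+r\right]dT+\int Ph^2U\,dT .
$$

The bracket is non-negative by (9), and $U\ge U_0$ by (4). This proves (7).

If $s\equiv0$, equality would force $x=v=0$ wherever $P>0$. Then $E=0$ there, contradicting Lemma 1. $\square$

No expansion in the size of the modification has been made. The simplest choice, $P=(T_0-T)^{4/3}$, gives

$$
\boxed{\ \int_0^{T_0}(\mu-1)\,\frac{\big[h\,(T_0-T)+\tfrac23\big]^2}{(T_0-T)^{2/3}}\,dT\ \ge\ -\int_0^{T_0}(T_0-T)^{4/3}h^2\,\frac{\epsilon s}{\omega}\,dT\ } \tag{11}
$$

Suppose that $H$ decreases and $s\le0$, as for $\Lambda$CDM or a phantom phase. The right-hand side is then positive unless $s\equiv0$, in which case the inequality is strict. Since $T_0$ is arbitrary, **every initial time interval contains an epoch with $\mu>1$.** This establishes, at the level of $\mu$, the ordering seen numerically in [8,9].

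### 3.2. Completeness of the Sum Rule

We now show that Equation (7) contains every restriction on the shape of a small modification of growth.

**Theorem 2 (converse).** *Take a $\Lambda$CDM background on a finite interval starting at $N_i$. Let $m$ be smooth, with $m(N_i)>0$, and define $K$ from $m$ by the first equality in (10). The following are equivalent:*

1. *$\int K\,d\nu>0$ for every admissible $P$.*
2. *For every sufficiently small $\lambda>0$, a stable luminal model starting from GR at $N_i$ has $\mu=1+\lambda m$ exactly.*
3. *For some $\lambda>0$, a stable model with $\alpha_T\ge0$ starting from GR at $N_i$ has $\mu=1+\lambda m$.*

*Proof.* Statement 2 implies 3, and 3 implies 1 by Theorem 1. We assume 1 and prove 2.

**(i) Separation.** Let $\mathcal C\subset C[0,T_0]$ consist of the functions $c$ satisfying

$$
c>F+Ij+I^2(j^2/F)
$$

for some continuous $F>0$ and $j\le0$. The function $j^2/F$ is jointly convex and homogeneous of degree one, so $\mathcal C$ is an open convex cone. It contains all strictly positive functions.

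Suppose that $K\notin\mathcal C$. The Hahn–Banach theorem gives a non-zero measure $\nu$ with $\int K\,d\nu\le0\le\int c\,d\nu$ for all $c\in\mathcal C$. In particular, $\nu\ge0$. Define $P(T)=\int(\tilde T-T)_+\,d\nu(\tilde T)$.

Taking $j=-tF$, with constant $t\ge0$ and arbitrary $F>0$, shows that

$$
d\nu\ge-(tP_T+t^2P)\,dT .
$$

The supremum over rational $t$ gives (6). Thus $P$ is admissible or zero, and $\nu$ equals $dP_T$ plus a possible atom at $T=0$. Statement 1 and $K(0)=m(N_i)>0$ imply $\int K\,d\nu>0$, a contradiction.

There are therefore $F_0>0$ and $j\le0$ with $K>F_0+Ij+I^2(j^2/F_0)$. By uniform approximation, we may take $j$ smooth.

**(ii) Construction.** For an unknown function $\hat F$, set

$$
\hat x=m-\hat F,\qquad \hat b=\hat F-j/h,\qquad \hat v=\hat b+\hat x',
$$

and consider

$$
\hat F+Ij+I^2\left[\frac{j^2}{\hat F}+\lambda h^2\Big(\frac{\hat v^2}{1+\lambda\hat x}+\epsilon\hat x^2\Big)\right]=K. \tag{12}
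$$

Two derivatives turn this into a second-order initial value problem, regular for $\hat F>0$ and $1+\lambda\hat x>0$. Its initial data are $\hat F=K$ and $\hat F_T=K_T-j$, which give $\hat x=\hat v=0$ at $T=0$.

Take first $\lambda=0$. As long as $\hat F\ge F_0$, we have

$$
\hat F\ge K-Ij-I^2(j^2/F_0)>F_0 .
$$

The solution therefore stays above $F_0$, has a bounded second derivative, and exists on all of $[0,T_0]$. By continuous dependence, a positive solution also exists for small $\lambda>0$.

Define a luminal model by $x=\lambda\hat x$ and $v=\lambda\hat v$. The identity (10) follows from the definitions and initial conditions alone. We may thus apply it with $m$ replaced by $\lambda m$ and $F=\lambda\hat F$. Comparison with (12) gives $r=\lambda j^2/\hat F$, that is,

$$
E=\lambda\hat b^2/\hat F .
$$

Since $\hat b\ge\hat F>0$, the model is stable. Finally, (5) gives $\mu=1+\lambda\hat x+\lambda\hat F=1+\lambda m$. $\square$

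### 3.3. Can the Assumptions Be Relaxed?

The exponent $5/2$ and the sign of $\alpha_T$ are both essential. Consider a matter-dominated $\Lambda$CDM past, and define

$$
\ell=n-\tfrac12,\qquad \kappa=n^2-\tfrac32n-\tfrac32,\qquad 4\kappa-\ell^2=3\big(n-\tfrac52\big)\big(n+\tfrac56\big). \tag{13}
$$

**Slower decay.** For $0<n<5/2$, take a luminal model with $x=-a^n$ and $b=\tfrac12\ell a^n$. Equation (3) gives $E\sim E_1a^n$, where $E_1=\ell^2/2-\kappa>\ell^2/4$. The model is stable at early times, and

$$
\mu-1\sim\Big(\frac{\ell^2}{4E_1}-1\Big)a^n<0.
$$

Every exponent below $5/2$ thus allows weak gravity from the start. The models of [10], whose exponents are at most $3/2$, lie on this side of the threshold.

**Slower gravitational waves.** Take $(x,v,\alpha_T)=(\tfrac34,\tfrac54,-1)\,\Omega_{\rm DE}$. Then $\tilde b=O(\Omega_{\rm DE}^2)$ and $\tilde E\sim\tfrac34\Omega_{\rm DE}>0$, while $\mu-1\sim-\tfrac14\Omega_{\rm DE}$. This route to weak gravity was discussed in [15].

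## 4. The Onset of MG in the $\mu$–$\Sigma$ Plane

In this section, models are stable and luminal, and $M_*\to M_{\rm Pl}$ as $a\to0$. We write $y=\Omega_{\rm DE}>0$ and assume that $w\to w_\infty<-5/6$ and $w'\to0$ in the past.

### 4.1. From Observables to the Underlying Functions

A small $\mu-1$ could hide a cancellation between a much larger Planck mass shift and a fifth force. The lensing function excludes this possibility.

**Lemma 2.** *In a past dominated by matter or radiation, if $\mu-1$ and $\Sigma-1$ are $O(y)$, then $x$ and $v$ are $O(y)$. In particular, the model starts from GR at $N_i=-\infty$.*

*Proof.* Let $S(N)=y(N)+\sup_{\tilde N\le N}|x(\tilde N)|$. We work at early times, and $C$ denotes constants independent of $N$.

**(i) A local estimate.** On $[N-1,N+1]$, write $S=S(N+1)$. There, $|x|$, $F$ and $|s|$ are at most $CS$, and so $b^2=FE\le CSE$.

Let $\mathcal H\propto aH$, normalised to one at $N$. Since $\mathcal H'=(1-\epsilon)\mathcal H$, Equations (3) and (4) give

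$$
[\mathcal H(v-x)]'\ \ge\ \mathcal HE-CS. \tag{14}
$$

Choose a fixed smooth cutoff $\chi\ge0$, supported in this interval and equal to one on its middle half. Multiply (14) by $\chi^2$ and integrate by parts. Substitute $v=b+x'$ and integrate the $x'$ term by parts once more. We obtain

$$
\int\chi^2E\ \le\ CS+C\int\chi|b|\ \le\ CS+C\Big(S\int\chi^2E\Big)^{1/2}.
$$

Hence $\int\chi^2E\le CS$ and $\int\chi|b|\le CS$.

It follows that the averages of $\mathcal H(v-x)=\mathcal H(b+x'-x)$ over $[N-\tfrac12,N]$ and $[N,N+\tfrac12]$ are $O(S)$. By (14), this function is non-decreasing after adding a linear term of slope $CS$. Its value at $N$ therefore lies between those averages, up to $O(S)$. Thus

$$
|v(N)|+\int_{N-1/2}^{N+1/2}|b|\ \le\ CS(N+1). \tag{15}
$$

**(ii) Iteration.** Equation (5) gives $Fx'=-Yb$, or equivalently

$$
(x^2/2)'=mv+(Y-m)b .
$$

Both $m$ and $Y$ are $O(y)$, and $y'/y$ tends to a positive constant. Integrating from $-\infty$ and applying (15) on successive unit intervals gives

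$$
S(N)^2\le Cy(N)\,S(N+1).
$$

The ratio $q=S/y$ then satisfies $q(N)^2\le Cq(N+1)$, and hence $q(N)\le\max\{C,q(N+1)\}$. Iterating towards the past shows that $q$ is bounded. So $x=O(y)$, and (15) gives $v=O(y)$.

Finally, $hy$ decays exponentially as $N\to-\infty$, because $w_\infty<-5/6$. $\square$

### 4.2. The Allowed Regions

We now neglect radiation. A model has *onset slopes* $(\mu_1,\Sigma_1)$ if

$$
\frac{\mu-1}{y}\to\mu_1,\qquad \frac{\Sigma-1}{y}\to\Sigma_1\qquad(a\to0),
$$

and the $N$-derivatives of these ratios tend to zero. We assume no functional form for $\alpha_M$ or $\alpha_B$.

**Theorem 3 (classification).** *All onset slopes satisfy*

$$
\mu_1\ \ge\ \mu_{\min}\equiv-\frac{1+w_\infty}{6w_\infty^2+3w_\infty-1}. \tag{16}
$$

*If $w_\infty\ne-1$, every pair with $\mu_1>\mu_{\min}$ occurs, whatever the value of $\Sigma_1$. If $w\equiv-1$, the pairs that occur are exactly those in the wedge*

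$$
\boxed{\ \frac{8-12\sqrt3}{23}\,\mu_1\ \le\ \Sigma_1\ \le\ \frac{8+12\sqrt3}{23}\,\mu_1\ } \tag{17}
$$

*In both cases, the pairs are realised by models that remain stable until today.*

The two coefficients are approximately $-0.556$ and $1.252$. We prove the lower bound and the existence statements here, and the necessity of (17) in Section 4.3. We use (13) with $n=-3w_\infty>5/2$, and set

$$
s_1=\tfrac32(1+w_\infty),\qquad Y_1=2(\mu_1-\Sigma_1),\qquad \Pi(\tau)=\tau^2-\ell\tau+\kappa .
$$

By (13), $\Pi>0$ on the real line. Also, $\mu_{\min}=-s_1/\kappa$.

**(i) The lower bound.** Lemma 2 allows us to apply Theorem 1, in the form $\int[K-I^2(h^2U_0)]\,d\nu\ge0$. Since $y'/y\to n$ and $h'/h\to-5/2$, we have

$$
I(hy)\sim\frac yn,\qquad I^2(h^2y)\sim\frac{y}{n(n-5/2)} .
$$

Together with $U_0=-(s_1+o(1))y$, these give

$$
K-I^2(h^2U_0)=\frac{\kappa\mu_1+s_1+o(1)}{n(n-5/2)}\,y .
$$

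If $\kappa\mu_1+s_1<0$, the sum rule fails for small $T_0$. This proves (16). Only the limit $\mu_1$ and the bound $\Sigma-1=O(y)$ were used.

**(ii) Existence.** Take $x=A_1y$ and $v=(b_1+nA_1)y$, with constant $A_1$ and $b_1$. Then $E/y\to E_1=\ell b_1+\kappa A_1+s_1$. If $E_1>0$, the model is stable at early times, and (5) gives the onset slopes

$$
\mu_1=A_1+\frac{b_1^2}{E_1},\qquad Y_1=-\frac{nA_1b_1}{E_1}.
$$

Fix $\mu_1>\mu_{\min}$. The choice $A_1=\mu_1$, $b_1=0$ realises $Y_1=0$. For any $\tau\ne0$, we can instead choose

$$
F_1=\frac{\kappa\mu_1+s_1}{\Pi(\tau)}>0,\qquad A_1=\mu_1-F_1,\qquad b_1=F_1\tau .
$$

This gives $E_1=F_1\tau^2>0$, the prescribed $\mu_1$, and

$$
Y_1=\frac n\tau\left(\frac{\kappa\mu_1+s_1}{\Pi(\tau)}-\mu_1\right). \tag{18}
$$

If $s_1\ne0$, this function has a simple pole at $\tau=0$ and vanishes at infinity. It therefore takes every non-zero real value.

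For $\Lambda$CDM, $n=\kappa=3$ and $\ell=5/2$, so (18) becomes

$$
Y_1=\mu_1\,\frac{3(5/2-\tau)}{\tau^2-5\tau/2+3}. \tag{19}
$$

The extrema are at $\tau=5/2\pm\sqrt3$, and the range is

$$
-\frac{6\mu_1}{4\sqrt3+5}\ \le\ Y_1\ \le\ \frac{6\mu_1}{4\sqrt3-5}. \tag{20}
$$

This is (17). Omitting $\tau=0$ loses nothing, since its value recurs at $\tau=13/10$. The origin is realised by $x=y^2$ and $v=x'$, for which $E\sim\tfrac{51}{2}y^2$.

**(iii) Continuation to the present.** Extend $\alpha_B<2$ and $\mathcal Dc_s^2>0$ smoothly to later times. As in [14], Equation (1) is then a linear equation for the Planck mass:

$$
(2-\alpha_B)(M_*^2)'=\Big[\mathcal Dc_s^2-\alpha_B'-(2-\alpha_B)\big(\epsilon+\tfrac12\alpha_B\big)\Big]M_*^2+2\omega M_{\rm Pl}^2 .
$$

Its source is positive, so $M_*^2$ remains finite and positive.

### 4.3. No Other Time Dependence Enlarges the Wedge

Let $w\equiv-1$, and suppose that a model has slopes outside (17). By (16), $\mu_1\ge0$. By (20), either $Y_1<0$ or $Y_1>3\mu_1$.

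At early times $Y\neq0$, so $b\ne0$. The function $\tau=E/b$ is therefore smooth and has a fixed sign. Equation (5) gives

$$
x'=-Y\tau,\qquad v=(Q-u)\tau,\qquad E=F\tau^2 .
$$

Set $A=x/y$, $R=(Q-1)/y$ and $d=R-A$. By Lemma 2, $A$ is bounded. Also, $R\to R_1=\mu_1-Y_1\neq0$ and $R'\to0$. Substituting in (3), with $y'=2\epsilon y$, gives the exact system

$$
A'=-2\epsilon A-\frac Yy\,\tau,\qquad
d\cdot\tau'=d\,\frac Qu\,\tau^2+(\epsilon-1)\,d\cdot\tau-\frac{Q'+Y}{y}\,\tau+\epsilon uA. \tag{21}
$$

The right-hand side of the second equation is $\mathcal G(A,\tau)+o(1)(|A|+|\tau|+\tau^2)$, where

$$
\mathcal G=(R_1-A)\big(\tau^2+\tfrac12\tau\big)-(3R_1+Y_1)\tau+\tfrac32A .
$$

We rearrange this as

$$
\mathcal G=\Gamma(\tau)+\big(A+\tfrac13Y_1\tau\big)(1-\tau)\big(\tau+\tfrac32\big),\qquad
\Gamma=\tau\Big[\tfrac13Y_1\Pi(\tau)-\mu_1\big(\tfrac52-\tau\big)\Big].
$$

Because $Y_1$ lies outside the range of (19), the bracket in $\Gamma$ always has the sign of $Y_1$.

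Let $\sigma=\operatorname{sign}(Y_1\tau)$. From $x=-\int_{-\infty}^NY\tau\,dN$, the sign of $A$ is $-\sigma$. Hence

$$
\sigma\mathcal G=|\Gamma(\tau)|+\big(\tfrac13|Y_1\tau|-|A|\big)(1-\tau)\big(\tau+\tfrac32\big). \tag{22}
$$

Let $\tau_-$ and $\tau_+$ be the lower and upper limits of $|\tau|$ in the past. The same integral gives

$$
\tfrac13|Y_1|\tau_-\le\liminf|A|\le\limsup|A|\le\tfrac13|Y_1|\tau_+. \tag{23}
$$

In particular, $\tau_-$ is finite. We reach a contradiction in four steps.

**(i) The sign of $d$ is fixed at early times.** If $Y_1<0$, then $d=(F-Y)/y>0$. If $Y_1>3\mu_1$, consider an early zero of $d$. There $A=R$, and (21) gives

$$
\tau=\frac{3R_1}{2(3R_1+Y_1)}+o(1),\qquad
d'=\frac{9R_1(2\mu_1-Y_1)}{2(3\mu_1-2Y_1)}+o(1)<0 .
$$

All early zeros are downward crossings, so there is at most one.

**(ii) The levels $\tau=1$ and $\tau=-3/2$ are each crossed at most once at early times.** At either level, $d\cdot\tau'=\Gamma(\tau)+o(1)$ has a fixed non-zero sign. By step (i), so does $\tau'$. Thus, sufficiently far in the past, $\tau$ stays either inside $(-3/2,1)$ or outside its closure.

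**(iii) Both $A$ and $\tau$ tend to zero.** We use the fluctuation lemma [16]: a finite lower or upper limit of a $C^1$ function is approached along a sequence on which its derivative tends to zero. Along such a sequence for $|\tau|$, Equation (21) gives $\mathcal G\to0$.

In the outside case, take $|\tau|\to\tau_-\ge1$. By (23), both $\tfrac13|Y_1\tau|-|A|$ and $(1-\tau)(\tau+\tfrac32)$ have non-positive limit points. Equation (22) then keeps $\sigma\mathcal G$ bounded away from zero, which is impossible.

In the inside case, take $|\tau|\to\tau_+$. Both expressions now have non-negative limit points, so (22) forces $\Gamma\to0$. Hence $\tau_+=0$, and (23) gives $A\to0$.

**(iv) This limit is impossible.** Since $d\to R_1\ne0$, the system (21) becomes

$$
\begin{pmatrix}A\\ \tau\end{pmatrix}'=\left[\begin{pmatrix}-3&-Y_1\\[2pt] \dfrac{3}{2R_1}&-\dfrac52-\dfrac{Y_1}{R_1}\end{pmatrix}+o(1)\right]\begin{pmatrix}A\\ \tau\end{pmatrix}.
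$$

In both cases, $Y_1/R_1>-3/2$. The constant matrix therefore has trace $-\tfrac{11}2-Y_1/R_1<0$ and determinant $\tfrac{15}2+\tfrac92Y_1/R_1>0$.

Its eigenvalues have negative real parts. By Lyapunov's theorem, some positive definite quadratic form in $(A,\tau)$ is non-increasing at early times. This form tends to zero as $N\to-\infty$, so it vanishes identically. That contradicts $\tau\ne0$ and completes the proof of Theorem 3. $\square$

## 5. Implications for Current Surveys

Table 1 compares our conditions with the sign rule.

**Table 1.** Onset slopes on a $\Lambda$CDM background, for the models of Section 4.

| Region | Sign rule [1,2] | Theorem 3 |
|---|---|---|
| $\mu_1<0,\ \Sigma_1<0$ | allowed | impossible |
| $\mu_1<0,\ \Sigma_1>0$ | disfavoured | impossible |
| $\mu_1>0,\ \Sigma_1>0$ | allowed | possible exactly when $\Sigma_1/\mu_1\le(8+12\sqrt3)/23$ |
| $\mu_1>0,\ \Sigma_1<0$ | disfavoured | possible exactly when $\Sigma_1/\mu_1\ge(8-12\sqrt3)/23$ |

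**The survey parametrization.** Many analyses adopt $\mu=1+\mu_0\Omega_{\rm DE}/\Omega_{\rm DE,0}$, and likewise for $\Sigma$. On a $\Lambda$CDM background, the wedge (17) is then a necessary condition on $(\mu_0,\Sigma_0)$. Its opening angle is about $80^\circ$, compared with a total of $180^\circ$ for the sign rule. The exclusion of $\mu_0<0$ also holds with radiation included, by Lemma 2 and Equation (11).

The authors of [17] report $\mu_0=0.21\pm0.21$ and $\Sigma_0=0.149\pm0.051$ for this background. Their central point lies inside the wedge. A luminal Horndeski origin for $\Sigma_0=0.149$, with this time dependence, requires $\mu_0\ge0.119$.

For evolving DE, their central values $w_0=-0.827$ and $w_a=-0.59$ give $w_\infty\simeq-1.42$. Equation (16) then requires $\mu_0\gtrsim0.06\,\Omega_{\rm DE,0}$. These numbers are substitutions of published central values, not a new likelihood analysis.

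**The growth index.** Writing the growth rate as $f=\Omega_{\rm m}^\gamma$, the early-time index is [18]

$$
\gamma_\infty=\frac{3(1-w_\infty-\mu_1)}{5-6w_\infty}.
$$

Equation (16) gives $\gamma_\infty\le6/11$ whenever $w_\infty\le-1$. This extends the finding of [7] to arbitrary $\alpha_M$ and $\alpha_B$ in the luminal class, provided that $\Sigma-1=O(\Omega_{\rm DE})$.

For example, the constant index $\gamma=0.633$ fitted in [19] corresponds to $\mu_1\simeq-0.32$. It cannot be the growth history of such a model at all times, although it may approximate one over a limited redshift range.

## 6. Conclusions and Discussion

We have derived consistency conditions for Horndeski gravity that require no parametrization of its free functions. The sum rule (7) involves only growth and expansion, and holds at any amplitude. For $\Lambda$CDM it is also sufficient at small amplitude. Adding lensing gives the sharp onset regions of Theorem 3, which exclude most of the region allowed by the sign rule.

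Several limitations matter when applying these results.

- **Late-time suppression remains possible.** At early times in the matter era, the weight in (11) per e-fold scales as $a^{-5/2}$. A small early enhancement can therefore compensate a larger late suppression. The wedge constrains the onset, rather than the present values of arbitrary $\mu(a)$ and $\Sigma(a)$.
- **The initial condition is essential.** We normalise $\mu$ to the early-time Planck mass. Models with an early offset, or with deviations decaying more slowly than $a^{5/2}$ in a matter-dominated past, lie outside our assumptions.
- **The wedge is specific to $\Lambda$CDM without radiation.** For $w_\infty\ne-1$, the lensing slope is unrestricted, because $\mathcal Dc_s^2/\Omega_{\rm DE}$ can be tuned close to zero. We have not classified the line $\mu_1=\mu_{\min}$ in that case, or backgrounds that approach $w=-1$ only asymptotically.
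- **We impose linear stability and take the small-scale quasi-static limit.** Screening and further theoretical priors can only reduce the allowed sets. Scales beyond the Compton wavelength require a separate analysis.

Since Equation (7) is linear in $\mu$ for a given expansion history, it can be imposed directly on binned or non-parametric reconstructions of gravity.
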